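# A short proof of Dye's theorem and of Döring's theorem on spectral presheaves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Döring proved that, for von Neumann algebras without type I₂ summand, isomorphisms of spectral presheaves correspond exactly to Jordan ∗-isomorphisms. The difficulty lies in Dye's theorem, whose known proofs rest on coordinatization or on Gleason's theorem. We give a short, self-contained proof that uses neither. It also extends Dye's theorem to unital C\*-algebras of real rank zero.

## 1. Statements and previous work

All C\*-algebras are unital. We write $P(A)$ for the set of projections of $A$, and put $p^\perp=1-p$ and $a\circ b=\frac12(ab+ba)$. An *orthoisomorphism* is a bijection $\varphi:P(A)\to P(B)$ such that $pq=0\iff\varphi(p)\varphi(q)=0$. A *type I₂ summand* is a nonzero direct summand isomorphic to $M_2(Z)$ with $Z$ commutative.

A *context* of a von Neumann algebra $M$ is an abelian von Neumann subalgebra containing $1$. The contexts form a poset $\mathcal V(M)$. The *spectral presheaf* assigns to each context $V$ its Gelfand spectrum $\Sigma(V)$, and the *Bohrification* assigns $V$ itself. With the definitions unpacked, Döring's main theorem reads as follows.

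**Theorem A** ([Dö, Theorem 5.14]). *Let $M,N$ be von Neumann algebras without type I₂ summands. There are canonical bijections between the following sets.*

- **(a)** *Isomorphisms from the spectral presheaf of $N$ to that of $M$. These consist of an order isomorphism $\gamma:\mathcal V(M)\to\mathcal V(N)$ and homeomorphisms $\iota_V:\Sigma(\gamma V)\to\Sigma(V)$ commuting with restrictions.*
- **(b)** *Isomorphisms of the Bohrifications. These consist of such a $\gamma$ and ∗-isomorphisms $\kappa_V:V\to\gamma V$ commuting with inclusions.*
- **(c)** *Isomorphisms of the partial algebras. These are bijections $T$ between the sets of normal elements such that $T$ and $T^{-1}$ preserve $1$, adjoints, and linear combinations and products of commuting elements, and are ultraweakly continuous on commuting sets.*
- **(d)** *Isomorphisms $P(M)\to P(N)$ of complete orthomodular lattices.*
- **(e)** *Jordan ∗-isomorphisms $J:M\to N$.*

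*If $M\not\cong\mathbb C^2$, passing to the base map $\gamma$ is a bijection from these onto*

- **(f)** *the order isomorphisms $\mathcal V(M)\to\mathcal V(N)$.*

**Known proofs.** Döring quotes the two substantial steps. The first, from (d) to (e), is Dye's theorem. I know of three routes to it.

1. Dye [Dy] adapts von Neumann's coordinatization, rebuilding the ring operations of a matrix algebra from lattice operations. Mori [Mo] gives a modern proof of this kind through locally measurable operators.
2. Bunce and Wright [BW1] deduce it quickly from Gleason's theorem for von Neumann algebras [Ch, Ye], which then carries the difficulty.
3. Hamhalter [H2] proves it for AW\*-algebras by combining the classical Gleason theorem with the coordinatization of Heunen and Reyes [HR].

The second step, from (f) to (d), is due to Harding and Navara [HN] and Döring and Harding [DH]. A direct reconstruction appears in [HHLN].

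**What is new.** The main contribution is the proof, in Section 2, of the following theorem.

**Theorem B.** *Let $A,B$ be unital C\*-algebras of real rank zero, and suppose that $A$ has no type I₂ summand. Every orthoisomorphism $\varphi:P(A)\to P(B)$ extends uniquely to a Jordan ∗-isomorphism $A\to B$.*

The proof first obtains $\|\varphi(p)\varphi(q)\|\ge\|pq\|$ from a ruler construction in the real plane. It then obtains linearity by compressing to small projections. It uses no coordinatization, Gleason-type theorem, type decomposition, comparison theorem or unbounded operators. To my knowledge, the statement is also new in this generality.

Section 3 completes the proof of Theorem A, including step (f). Section 4, which Theorem A does not need, proves Döring's two companion theorems for C\*-algebras. None of the results cited above is used.

**Borrowed ideas.** The ruler construction is the classical Möbius net. For lattices of Hilbert subspaces, preservation of angles was proved directly in [AD]. Isoclinic projections and dilations are familiar from work on Gleason's problem [Ch, Ye], and our compressions resemble the excision of states [AAP]. The last step, from a linear extension to a Jordan map, is standard (compare [BW1]). Section 3.2 is a stripped-down form of the "directions" of [HHLN].

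## 2. Proof of Theorem B

Real rank zero means that the self-adjoint elements of finite spectrum are dense in $A_{sa}$. The property passes to corners $fAf$ [BP]. For von Neumann algebras and their corners it is just the spectral theorem. We use two consequences. Here $f$ is a nonzero projection, and inverses are taken in the relevant corner.

**(Z)** *If $a\ge0$ and $\lambda<\|faf\|$, there is a nonzero projection $e\le f$ with $eae\ge\lambda e$. This inequality persists when $e$ is replaced by a subprojection.*

Indeed, approximate $faf$ within $\frac12(\|faf\|-\lambda)$ by a self-adjoint element of $fAf$ of finite spectrum, and take its top spectral projection. Applying (Z) to $a=x^*x$ gives the second consequence.

**(N)** *If $xf\ne0$, there is a nonzero projection $e\le f$ with $ex^*xe$ invertible. Then $w=xe(ex^*xe)^{-1/2}$ satisfies $w^*w=e$. In particular, $xA$ contains the nonzero projection $ww^*$.*

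We have $p\le q$ exactly when every projection orthogonal to $q$ is orthogonal to $p$. So $\varphi$ is an order isomorphism, and it therefore preserves $0$, $1$, complements and orthogonal sums. In particular, for von Neumann algebras the orthoisomorphisms are exactly the maps in (d).

A *frame* is a triple $v_1,v_2,v_3\in A$ with $v_i^*v_j=\delta_{ij}e$ for some nonzero projection $e$.

**Lemma 1 (rational slopes).** *Let $v_1,v_2,v_3$ be a frame, let $t\in\mathbb Q$, and let $d$ be the projection $(v_1+tv_2)(v_1+tv_2)^*/(1+t^2)$. Then*
$$\|\varphi(v_1v_1^*)\varphi(d)\|^2\ge \frac1{1+t^2}.$$

*Proof.* The elements $v_iv_j^*$ are matrix units for a copy of $M_3(\mathbb C)$ in $A$. Each subspace $L\subseteq\mathbb R^3$ thus gives a projection $p_L\in A$ and a right ideal $H_L=\varphi(p_L)B$. The map $L\mapsto H_L$ is increasing. We claim that
$$H_K\cap H_L\subseteq H_{K\cap L}.\tag{1}$$

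Since $(p_Kp_L)^n\to p_{K\cap L}$, any projection below $p_K$ and $p_L$ is below $p_{K\cap L}$. The same then holds for their images under $\varphi$. Let $x\in H_K\cap H_L$. Then $y=x-\varphi(p_{K\cap L})x$ also lies in $H_K\cap H_L$, so any projection in $yB$ is both below and orthogonal to $\varphi(p_{K\cap L})$. By (N), $y=0$. This proves (1).

Put $\xi=\varphi(p_{\mathbb R(1,1,1)})\neq0$ and $\xi_i=\varphi(v_iv_i^*)\xi$. Then $\xi=\xi_1+\xi_2+\xi_3$, and $\xi_i^*\xi_j=0$ for $i\ne j$. Call $L$ *good* if
$$\alpha_1\xi_1+\alpha_2\xi_2+\alpha_3\xi_3\in H_L\qquad\text{for all }\alpha\in L.$$
The three coordinate axes and $\mathbb R(1,1,1)$ are good. Sums of good subspaces are good, and so are intersections, by (1).

Now regard subspaces as points and lines of the projective plane. The line at infinity $\alpha_3=0$ and the origin $(0:0:1)$ are good. So if a point $(m:n:1)$ other than the origin is good, then $(m:n:0)$ is good. In particular $(1:1:0)$ is good. Hence, in the affine plane $\alpha_3=1$, the horizontal line, the vertical line and the line of slope $1$ through any good point are good.

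The lines in these three directions through $\mathbb Z^2$ tile the plane by triangles. If two vertices of a tile are good, so is the third. Starting from the adjacent good vertices $(0,0)$ and $(1,1)$, we find that all of $\mathbb Z^2$ is good. Therefore $(1:s:0)$ is good for every rational $s$.

The vectors $(1,1,0)$ and $(1,-1,0)$ are orthogonal, and $\varphi$ preserves orthogonality. Hence
$$0=(\xi_1+\xi_2)^*(\xi_1-\xi_2)=\xi_1^*\xi_1-\xi_2^*\xi_2 .$$
By symmetry all three elements $\xi_i^*\xi_i$ are equal, so $\xi_1\ne0$. Finally, $\eta=\xi_1+t\xi_2$ satisfies
$$\varphi(d)\eta=\eta,\qquad \varphi(v_1v_1^*)\eta=\xi_1,\qquad \|\eta\|^2=(1+t^2)\|\xi_1\|^2,$$
which gives the inequality. ∎

The next lemma is the only place where the hypothesis on type I₂ summands is used.

**Lemma 2 (a third direction).** *Let $p$ and $f\ne0$ be projections such that $fpf$ and $fp^\perp f$ are invertible in $fAf$. For nonzero projections $e\le f$ put*
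$$u_e=pe(epe)^{-1/2},\qquad u_e'=p^\perp e(ep^\perp e)^{-1/2}.$$
*For some such $e$, the pair $u_e,u_e'$ extends to a frame $u_e,u_e',w$.*

*Proof.* The projection $z_e=u_eu_e^*+u_e'u_e'^*$ satisfies $z_eA=peA+p^\perp eA$. So $e\le z_e$, and $z_e$ increases with $e$.

Suppose that some $z_e$ is not central. Then $z_e^\perp Az_e\ne0$, and hence $z_e^\perp Ae\ne0$. By (N), there is $w\in z_e^\perp A$ such that $g=w^*w$ is a nonzero subprojection of $e$. Since $z_g\le z_e$, the triple $u_g,u_g',w$ is a frame.

Suppose instead that every $z_e$ is central. Since $pz_e\in peA$, we have
$$(fpf)z_e=fpz_ef\in(fpf)eA.$$
Cancelling $fpf$ gives $fz_e\in eA$, so $e=fz_e$. Thus every projection of $fAf$ is central in $fAf$. These projections span a dense subspace, so $fAf$ is commutative. But $u_f,u_f'$ identify the direct summand $z_fA$ with $M_2(fAf)$, contrary to hypothesis. ∎

**Lemma 3 (angles).** *For all $p,q\in P(A)$ we have $\|\varphi(p)\varphi(q)\|\ge\|pq\|$.*

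*Proof.* It suffices to show that $\|\varphi(p)\varphi(q)\|^2\ge\lambda$ whenever $\lambda=1/(1+t^2)<\|pq\|^2$ with $t>0$ rational.

By (Z), choose a nonzero projection $f\le q$ with $fpf\ge\lambda f$. If $f\le p$, then $\varphi(f)$ lies below both $\varphi(p)$ and $\varphi(q)$, and we are done. Otherwise use (N) to shrink $f$ so that $fp^\perp f$ is invertible. Lemma 2 then gives $e\le f$ and a frame $u=u_e$, $u'=u_e'$, $w$.

We tilt $e$ towards $w$ until its slope over $u$ is exactly $t$. Put $h=epe$. Since $\lambda e\le h\le e$, we can define commuting positive contractions in $eAe$ by
$$a=t^{-1}(h^{-1}-e)^{1/2},\qquad b=(e-a^2)^{1/2}.$$
Then
$$v_1=u,\qquad v_2=u'a+wb,\qquad v_3=-u'b+wa$$
is a frame. From $e=uh^{1/2}+u'(e-h)^{1/2}$ we get
$$v_1+tv_2=eh^{-1/2}+twb .$$
The projection $r=ww^*$ is orthogonal to $e$ and to $uu^*$. The last formula shows that the projection $d$ of Lemma 1 lies below $e+r$. As $uu^*\le p$ and $e\le q$, Lemma 1 gives
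$$\sqrt\lambda\le\|\varphi(uu^*)\varphi(d)\|\le\|\varphi(uu^*)(\varphi(e)+\varphi(r))\|=\|\varphi(uu^*)\varphi(e)\|\le\|\varphi(p)\varphi(q)\|.\qquad∎$$

**Lemma 4 (linearity).** *Let $p_1,\dots,p_n\in P(A)$ and $c_1,\dots,c_n\in\mathbb R$. Put $x=\sum c_ip_i$ and $y=\sum c_i\varphi(p_i)$. Then $\|x\|\le\|y\|$.*

*Proof.* First let all $c_i\ge0$, and fix $\varepsilon>0$. We construct nonzero projections $e_0\ge e_1\ge\dots\ge e_n$. By (Z), choose $e_0$ with $e_0xe_0\ge(\|x\|-\varepsilon)e_0$.

Given $e_{i-1}$, put $m_i=\|p_ie_{i-1}\|^2$. Lemma 3 gives $\|\varphi(p_i)\varphi(e_{i-1})\|^2\ge m_i$. By (Z) in $B$ and the surjectivity of $\varphi$, there is a nonzero $e_i\le e_{i-1}$ with
$$\varphi(e_i)\varphi(p_i)\varphi(e_i)\ge(m_i-\varepsilon)\varphi(e_i).$$

The last projection $e=e_n$ satisfies, for every $i$,
$$ep_ie\le m_ie,\qquad \varphi(e)\varphi(p_i)\varphi(e)\ge(m_i-\varepsilon)\varphi(e).$$
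Compressing $x$ by $e$ and $y$ by $\varphi(e)$, we obtain
$$\|x\|-\varepsilon\le\sum c_im_i\le\|y\|+\varepsilon\sum c_i .$$
Let $\varepsilon\to0$.

For general coefficients put $c=\sum|c_i|$. Then
$$c1\pm x=\sum\big((|c_i|\pm c_i)p_i+|c_i|p_i^\perp\big)$$
has nonnegative coefficients, so $\|c1\pm x\|\le\|c1\pm y\|$. Taking the maximum over both signs gives $c+\|x\|\le c+\|y\|$. ∎

*Proof of Theorem B.* By Lemma 4, the rule $\sum c_i\varphi(p_i)\mapsto\sum c_ip_i$ is a well-defined real-linear contraction. It extends by continuity to a map $S:B_{sa}\to A_{sa}$.

On real combinations of mutually orthogonal projections, $S$ preserves norms and squares. These combinations are dense, so $S$ is an isometry that preserves squares. Its range is closed and contains $P(A)$, so $S$ is onto. The complexification of $S^{-1}$ is the required Jordan ∗-isomorphism. It is unique because Jordan ∗-isomorphisms are positive, hence continuous. ∎

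## 3. Proof of Theorem A

### 3.1. The sets (a)–(e)

Gelfand duality identifies (a) with (b), through $\iota_V(\chi)=\chi\circ\kappa_V$.

Given (b), the maps $\kappa_V$ agree on overlaps, because an intersection of contexts is a context. They are ultraweakly continuous, being ∗-isomorphisms of von Neumann algebras. By Fuglede's theorem, every commuting set of normal elements lies in a context. So the $\kappa_V$ glue to a map $T$ as in (c), whose inverse is glued from the $\kappa_V^{-1}$.

Conversely, given (c), each $T|_V$ is an injective normal unital ∗-homomorphism, so its image is a context. Put $\gamma V=T(V)$ and $\kappa_V=T|_V$. These two constructions are mutually inverse.

Next, the identities
$$xyx=2x\circ(x\circ y)-x^2\circ y,\qquad [a,b]^2=2a\circ(bab)-ab^2a-ba^2b\tag{2}$$
show that a Jordan ∗-isomorphism $J$ satisfies $[Ja,Jb]^2=J([a,b]^2)$. A skew-adjoint element with square zero vanishes. So $J$ preserves commutativity of self-adjoint elements, and is therefore multiplicative on each context. It is also a unital order isomorphism, hence normal. The same holds for $J^{-1}$.

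Restriction thus gives maps
$$\text{(e)}\longrightarrow\text{(c)}\longrightarrow\text{(d)}.$$
The second is injective by the spectral theorem, and the composite is bijective by Theorem B. So both maps are bijective. The base map belonging to $J$ is $V\mapsto J(V)$.

### 3.2. The set (f)

Assume $M\not\cong\mathbb C^2$, and let $\gamma:\mathcal V(M)\to\mathcal V(N)$ be an order isomorphism. We show that it is the base map of exactly one $J$.

Put $V_p=\operatorname{span}\{p,p^\perp\}$. The atoms of $\mathcal V(M)$ are the $V_p$ with $p\ne0,1$. So $\gamma$ matches the pairs $\{p,p^\perp\}$ in $M$ with those in $N$, and we must decide which member of a pair goes to which.

For $p\neq0,1$, a *splitting of $p$* is a context $\operatorname{span}\{p_1,p_2,p^\perp\}$, where $p_1,p_2$ are nonzero projections with sum $p$. The covers of $V_p$ in $\mathcal V(M)$ are exactly the splittings of $p$ and the splittings of $p^\perp$. There is at least one cover, because in any C\*-algebra
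$$pAp=\mathbb Cp\ \text{ and }\ p^\perp Ap^\perp=\mathbb Cp^\perp\quad\Longrightarrow\quad A\cong\mathbb C^2\ \text{ or }\ A\cong M_2(\mathbb C).\tag{3}$$
Indeed, if $v\in pAp^\perp$ has norm one, then $vv^*=p$ and $v^*v=p^\perp$, and each $x\in pAp^\perp$ equals $v(v^*x)\in\mathbb Cv$.

The order detects the two kinds of cover:

> Two distinct covers of $V_p$ split different members of $\{p,p^\perp\}$ if and only if they are the only contexts strictly between $V_p$ and some context $W$.

If they split different members, take for $W$ the four-dimensional context that they generate. If both split $p$, say, and both lie in a context $W$, then together they cut $p$ into at least three pieces. In that case $W$ strictly contains at least three splittings of $p$.

The same criterion holds in $N$. Hence there is exactly one way to label the two nontrivial projections of $\gamma V_p$ as $\varphi(p)$ and $\varphi(p^\perp)$ so that
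$$\gamma\text{ maps the splittings of }r\text{ onto the splittings of }\varphi(r),\qquad r\in\{p,p^\perp\}.\tag{4}$$
With $\varphi(0)=0$ and $\varphi(1)=1$, this defines a bijection $\varphi:P(M)\to P(N)$ that preserves complements.

Let $p,q$ be nonzero orthogonal projections with $p+q\ne1$. The context $D=\operatorname{span}\{p,q,1-p-q\}$ is a splitting of both $p^\perp$ and $q^\perp$. By (4), $\varphi(p)$ and $\varphi(q)$ are minimal projections of $\gamma D$. They are distinct, hence orthogonal. The same argument applies to $\varphi^{-1}$. So $\varphi$ is an orthoisomorphism, and Theorem B extends it to a Jordan ∗-isomorphism $J$.

For every context $V$ and projection $p$,
$$p\in V\iff V_p\subseteq V\iff V_{\varphi(p)}\subseteq\gamma V\iff\varphi(p)\in\gamma V.$$
So the contexts $J(V)$ and $\gamma V$ have the same projections, and are equal. Any Jordan ∗-isomorphism with base map $\gamma$ restricts to a labelling satisfying (4). It therefore extends $\varphi$ and equals $J$. ∎

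## 4. The C\*-algebra versions

In this section a *context* is a commutative C\*-subalgebra containing $1$, and ultraweak continuity is dropped from (c). A *quasi-Jordan isomorphism* is a bijection $Q:A_{sa}\to B_{sa}$ such that $Q$ and $Q^{-1}$ are unital Jordan homomorphisms on the self-adjoint part of each context.

**Theorem C** ([Dö, Theorems 5.27 and 5.31]). *Let $A,B$ be unital C\*-algebras.*

1. *If $A\not\cong\mathbb C^2,M_2(\mathbb C)$, then the sets (a), (b), (c), (f) and the set of quasi-Jordan isomorphisms correspond bijectively.*
2. *Let $I$ be a norm-closed two-sided ideal in a von Neumann algebra $R$ without type I₂ summand. If $A$ is a quotient of $\mathbb C1+I$ of dimension at least three, these sets also correspond bijectively to (e).*

Döring obtains part 1 from Hamhalter's theorem [H1], which builds on [Me]; see also [LL]. We follow the same outline, with Whitney's line-graph argument [Wh] for the commutative step. In part 2, Theorem B replaces the quasi-linearity theorem of Bunce and Wright [BW2].

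*Proof of 1.* The bijections between (a), (b) and (c) are as in Section 3.1. By (2), a quasi-Jordan isomorphism preserves commutativity in both directions. So the formula $T(a+ib)=Qa+iQb$ identifies these maps with (c). It remains to lift a given $\gamma$ uniquely to a family $(\kappa_C)$ as in (b). Call a context *large* if its dimension is at least three.

*Large contexts.* Let $C=C(X)$ be large, and write $\gamma C=C(Y)$. By Stone–Weierstrass, the contexts inside $C$ correspond, reversing order, to the closed equivalence relations on $X$. The minimal nontrivial relations identify a single pair of points, which we call an *edge*.

Two distinct edges meet exactly when the relation they generate contains a third edge, which then completes a triangle. So $\gamma$ gives a bijection from the edges of $X$ to those of $Y$ that preserves meeting and triangles in both directions. The maximal triangle-free sets of pairwise meeting edges are exactly the sets of all edges through one point. Hence the edge bijection comes from a unique bijection $h:X\to Y$.

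A relation is determined by its edges, so $\gamma$ acts on all closed equivalence relations by $h\times h$. The nonempty closed sets are exactly the classes of such relations, so $h$ is a homeomorphism. Thus there is a unique ∗-isomorphism $\kappa_C:C\to\gamma C$ with $\kappa_C(D)=\gamma D$ for all contexts $D\subseteq C$. By uniqueness, $\kappa_C|_D=\kappa_D$ when $D$ is large.

*Two-dimensional contexts.* By (3), each $V_p$ with $p\neq0,1$ lies in a large context $C$. We must put $\kappa_{V_p}=\kappa_C|_{V_p}$, so we need only show that $\kappa_C(p)$ does not depend on $C$. Call $p$ *minimal* if $pAp=\mathbb Cp$.

Suppose first that neither $p$ nor $p^\perp$ is minimal. Consider two kinds of large contexts containing $p$: those inside $pAp+\mathbb Cp^\perp$, and those inside $\mathbb Cp+p^\perp Ap^\perp$. Both kinds exist. Any two of different kinds lie in a common context, so all of them give the same image of $p$. Every large context containing $p$ contains one of them, which settles this case.

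Now suppose that $p$, say, is minimal, and that $\kappa_C(p)\ne\kappa_{C'}(p)$. Then $\kappa_C(p^\perp)$ and $\kappa_{C'}(p^\perp)$ are the two nontrivial projections of $\gamma V_p$. Neither is minimal, since $p^\perp C$ and $p^\perp C'$ have dimension at least two. The first case, applied to $\gamma^{-1}$, shows that $\kappa_C^{-1}$ and $\kappa_{C'}^{-1}$ agree on $\gamma V_p$. This is a contradiction. ∎

*Proof of 2.* We first check that $A$ has no type I₂ summand. Such a summand would give a representation of $I$ onto $M_2(\mathbb C)$, and this would extend to $R$. By type decomposition, $R$ is the direct sum of an abelian algebra and a product of algebras $M_n(R_n)$ with $n\ge3$ [KR, Chapter 6]. Every $n\ge3$ is a sum of 3s, 4s and 5s, so this product receives a unital ∗-homomorphism from $M_3(\mathbb C)\oplus M_4(\mathbb C)\oplus M_5(\mathbb C)$. The latter has no nonzero two-dimensional representation, a contradiction. In particular, part 1 applies.

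Next, every self-adjoint element of $A$ lies in a context that is the closed span of its projections. To see this, lift the element to $\lambda1+y$ with $\lambda\in\mathbb R$ and $y\in I_{sa}$. The spectral projections of $y$ for sets bounded away from $0$ lie in $I$, and $y$ is in their closed span.

An isomorphism $T$ as in (c) transfers this property to $B$, so both algebras have real rank zero. Theorem B extends $T|_{P(A)}$ to a unique Jordan ∗-isomorphism $J$. The maps $T$ and $J$ agree on the contexts just described, hence on $A_{sa}$, hence on all normal elements. Conversely, every Jordan ∗-isomorphism restricts to a map in (c), by (2). ∎
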